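\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]

\begin{document}

\title{The inducibility of complete partite graphs with an isolated vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_F$ be the inducibility constant of a graph $F$, and let $H$ be a connected complete partite graph on $k$ vertices. We show that adding an isolated vertex to $H$ multiplies $\lambda_H$ by the inducibility constant of the $k$-edge star, for every such $H$ with $2\le k\le5$ and for almost every such $H$ as $k\to\infty$. This determines $\lambda_F$ for three new $6$-vertex graphs and proves two conjectures of Bodn\'ar, Gao, Le\'on, Liu, Pikhurko and Sun. It also settles a $5$-vertex case left open by Even-Zohar and Linial.
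\end{abstract}

\maketitle

\section{Introduction}

The \emph{inducibility constant} $\lambda_F$ of a graph $F$, introduced by Pippenger and Golumbic~\cite{PG}, is the limit as $n\to\infty$ of the largest proportion of $v(F)$-sets that induce $F$ in an $n$-vertex graph. We write $T_{a_1,\dots,a_r}$ for the complete partite graph with parts of sizes $a_1,\dots,a_r$, and $\sqcup$ for disjoint union.

For complete partite $F$, Brown and Sidorenko~\cite{BS} showed by Zykov symmetrisation that some extremal graph is complete partite. For stars they obtained
\[
 \sigma_k:=\lambda_{T_{k,1}}=(k+1)\max_{0\le x\le1}\bigl(x^k(1-x)+x(1-x)^k\bigr),\qquad k\ge2.
\]
In particular, $\sigma_4=5/12$ and $\sigma_5=(10\sqrt{10}-28)/9=0.40253\ldots$\,. Further complete partite graphs were treated in~\cite{PST,LPSS,LMR,LMZ}.

This symmetrisation breaks down for $F=H\sqcup K_1$, because cloning can destroy the isolated vertex. There is, however, a natural construction. If $H$ is connected and has $k$ vertices, then the disjoint union of two almost extremal graphs for $H$, in the right proportion, gives $\lambda_{H\sqcup K_1}\ge\sigma_k\lambda_H$. We ask when
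\begin{equation}\label{eq:main}
 \lambda_{H\sqcup K_1}=\sigma_k\lambda_H.
\end{equation}

Even-Zohar and Linial~\cite{EL} used this construction for $k=4$ and suggested that the pattern may persist for larger graphs. Equality holds for cliques, by complementation. Flag algebras gave it for $T_{2,1}$ (Hirst~\cite{Hirst}) and for $T_{3,1}$ and $T_{2,2}$ (Bodn\'ar and Pikhurko~\cite{BP}).

The closest earlier work is the study of all $78$ complementary pairs of $6$-vertex graphs by Bodn\'ar, Gao, Le\'on, Liu, Pikhurko and Sun~\cite{six}, whose numbering $F_i$ we use. It lists exact values for $39$ pairs, which include \eqref{eq:main} for $T_{3,2}$ and $T_{3,1,1}$. Its Conjectures 4.1 and 4.12 amount to \eqref{eq:main} for $T_{4,1}$ and $T_{2,2,1}$. We resolve all the remaining cases with $k\le5$.

\begin{theorem}\label{th:small}
Equation \eqref{eq:main} holds for every connected complete partite graph $H$ on $k$ vertices, where $2\le k\le5$.
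\end{theorem}

Table~\ref{tab} gives the four values that appear to be new. The earlier upper bounds in it are floating-point outputs of flag algebra computations. For $F_{52}$, the bound obtained with $8$-vertex flags turns out not to be sharp. Our contribution is the upper bounds. We claim no novelty for the constructions; in particular, \cite{six} reports that B.~Zhang has improved many of the lower bounds listed there.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll}
\hline
$F$ & $\lambda_F$ & Earlier bounds\\
\hline
$F_9=T_{4,1}\sqcup K_1$ & $\frac5{54}(5\sqrt{10}-14)$ & $0.1677211390$, $0.1677211391$ \cite{six}\\
$F_{52}=T_{2,1,1,1}\sqcup K_1$ & $\frac{175}{1536}(5\sqrt{10}-14)=0.20637\ldots$ & $0.1917521577$, $0.2067706556$ \cite{six}\\
$F_{76}=T_{2,2,1}\sqcup K_1$ & $\frac{20}{243}(5\sqrt{10}-14)$ & $0.1490854569$, $0.1490854571$ \cite{six}\\
$T_{2,1,1}\sqcup K_1$ & $\frac6{25}$ & $0.24$, $0.24001625$ \cite{EL}\\
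\hline
\end{tabular}
\medskip
\caption{New inducibility constants}\label{tab}
\end{table}

The method also applies to large graphs, including those for which $\lambda_H$ is unknown.

\begin{theorem}\label{th:large}
There is an absolute constant $C_0$ with the following property. Let $H$ be a complete partite graph on $k\ge2$ vertices with minimum degree at least $C_0\ln k$. If $H$ has a part of size $2$, or has no part of size $1$, then \eqref{eq:main} holds.
\end{theorem}

Almost every partition of $k$ has a part equal to $2$ and no part above $k/2$. So Theorem~\ref{th:large} covers almost all complete partite graphs of order $k$, up to isomorphism. It also gives \eqref{eq:main} for all large connected Tur\'an graphs, for which $\lambda_H$ was found by Liu, Ma and Zhu~\cite{LMZ}.

In each proof we take an optimal vertex-weighted graph and split it into vertices of low and high degree. Except for $F_9$, we then show that no edge joins the two classes and that the high-degree class is complete partite. The case of $F_9$ needs a separate count.

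\section{Preliminaries}

We use the following published values:
\[
\begin{gathered}
 \lambda_{T_{2,1}}=\tfrac34,\quad \lambda_{T_{2,2}}=\tfrac38\ \text{\cite{PG}},\qquad
 \lambda_{T_{4,1}}=\tfrac5{12}\ \text{\cite{BS}},\qquad
 \lambda_{T_{2,1,1}}=\tfrac{72}{125}\ \text{\cite{Hirst}},\\
 \lambda_{T_{2,2,1}}=\tfrac{10}{27}\ \text{\cite{PST}},\qquad
 \lambda_{T_{2,1,1,1}}=\tfrac{525}{1024}\ \text{\cite{LPSS,LMR}}.
\end{gathered}
\]
Terminating decimals in the proofs are exact. Each numerical step is reduced to explicit polynomial inequalities in one variable on a stated interval, and we omit the arithmetic that checks them.

\subsection{Weighted graphs}

A \emph{weighted graph} is a finite loopless graph with positive vertex weights summing to $1$. We write $|S|$ for the weight of a set $S$. Tuples carry the product weight, and integrals denote weighted sums. The weight of the adjacent pairs in $S\times S'$ is $e(S,S')$.

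A tuple is a \emph{copy} of a graph $J$ if the adjacencies between its entries define a graph isomorphic to $J$. Entries may repeat, and equal entries are non-adjacent. By taking blowups, we see that $\lambda_J$ is the supremum of the weight of the copies of $J$ over all weighted graphs. By scaling, the copies inside a set $S$ have weight at most $\lambda_J|S|^{v(J)}$.

From now on, $H$ is a connected complete partite graph on $k\ge4$ vertices, and
\[
 F:=H\sqcup K_1,\qquad \kappa:=k+1,\qquad \lambda^*:=\sigma_k\lambda_H.
\]
Every proof is by contradiction, so \emph{we assume throughout that $\lambda_F>\lambda^*$}. Fix a large $N$. Among weighted graphs with at most $N$ vertices, choose $G$, with vertex set $V$, to maximise the weight $\lambda$ of the copies of $F$. We take $N$ so large that
\begin{equation}\label{eq:assume}
 \lambda>\tfrac12(\lambda_F+\lambda^*)>\lambda^*.
\end{equation}

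Let $\Gamma(x)$ be the neighbourhood of $x$, and let $M(x):=V\setminus\Gamma(x)$, which contains $x$. Put $d(x):=|\Gamma(x)|$ and $m(x):=1-d(x)$. We write $d$ and $m$ when $x$ is clear.

Let $f(S)$ and $h(S)$ be the weights of the copies of $F$ and $H$ inside $S$. Let $h_x(S)$ and $h_{xw}(S)$ be the weights of the tuples from $S$ that complete $(x)$ and $(x,w)$ to a copy of $H$. Similarly, $D(x)$, $D(x,w)$ and $D(x,x',w)$ are the weights of the tuples from $V$ that complete the given entries to a copy of $F$. Finally, set
\[
 \alpha(x):=h(M(x)),\qquad \beta(x):=D(x)-\alpha(x).
\]
Thus $\alpha(x)$ counts the copies in which $x$ is the isolated vertex, and
\begin{equation}\label{eq:alpha}
 \alpha(x)\le\lambda_Hm(x)^k,\qquad \int\alpha=\lambda/\kappa.
\end{equation}

\subsection{Optimality conditions}

The next lemma contains the first- and second-order conditions for the weights, in the tradition of Motzkin and Straus~\cite{MS}.

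\begin{lemma}\label{lm:opt}
For all $x,w\in V$ and $S\subseteq V$, we have $D(x)=\lambda$ and
\begin{gather}
 D(x,x)+D(w,w)\le2D(x,w),\label{eq:pair}\\
 \Bigl(\int_S(\lambda-D(x,v))\,dv\Bigr)^2\le\bigl(\lambda-D(x,x)\bigr)\frac{\lambda|S|(1-|S|)}k.\label{eq:var}
\end{gather}
\end{lemma}

\begin{proof}
As a polynomial in the weights, $f(V)$ has gradient $\kappa D(x)$ and Hessian $\kappa kD(x,w)$. It is maximised at an interior point of the simplex. Hence $D(x)$ is constant, so it equals $\lambda$, and $D(x,w)$ is negative semi-definite on functions of mean zero. The kernel $E(x,w):=\lambda-D(x,w)$ annihilates constants, so it is positive semi-definite. This gives \eqref{eq:pair}.

Let $g:=1_S-|S|$. Integrating $(\sum_i g(x_i))^2$ over all copies $(x_i)$ of $F$ gives $\lambda\int g^2-k\langle g,Eg\rangle\ge0$. Now \eqref{eq:var} follows from the Cauchy--Schwarz inequality for $E$.
\end{proof}

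The following lemma spares us from analysing the smaller component of the construction.

\begin{lemma}\label{lm:small}
If $R\subseteq V$ has weight $r\le2/5$, then
\[
 \kappa(1-r)h(R)+f(R)\le\kappa\lambda_Hr^k(1-r)+\tfrac12(\lambda_F-\lambda^*).
\]
\end{lemma}

\begin{proof}
We may assume $r>0$. Let $x\ge1/2$ attain the maximum defining $\sigma_k$, so that $x^k(1-x)\ge\sigma_k/(2\kappa)$. Rescale $G[R]$ to weight $x$ and add a disjoint almost extremal graph for $H$ of weight $1-x$. Comparing with $\lambda_F$ gives
\[
 \kappa\frac{h(R)}{r^k}+\frac x{1-x}\cdot\frac{f(R)}{r^{k+1}}\le\kappa\lambda_H+\frac{\lambda_F-\lambda^*}{x^k(1-x)}.
\]
Replace $x/(1-x)$ by the smaller number $r/(1-r)$ and multiply by $r^k(1-r)$. This factor is at most $\sigma_k/(4\kappa)$, since $k\ge4$ and $\sigma_k>1/\mathrm e$.
\end{proof}

\subsection{Splitting the optimal graph}

Consider a partition $V=L\cup U$, with $y:=|L|$, and constants satisfying the following conditions.
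\begin{enumerate}
\item[(P1)] If $x\in L$ and $w\in\Gamma(x)$, then $D(x,w)\le D_0$. Also, $d(x)\le d_0$ and $\beta(x)\le\eta\lambda$ for all $x\in L$.
\item[(P2)] Every $z\in U$ has $m(z)\le m_1$, where $\kappa\lambda_Hm_1^k<\lambda$.
\item[(P3)] We have $h_x(S)\le C|S|^{k-1}$ for all $x$ and $S$.
\end{enumerate}
By \eqref{eq:alpha}, these imply
\begin{equation}\label{eq:yup}
 0<y\le\frac1{\kappa(1-\eta)}.
\end{equation}
Suppose also that $y<\min\{m_1,1-d_0,2/5\}$, which will always follow from \eqref{eq:yup}. Let $c$ be the edge-connectivity of $H$. Put $m_2:=m_1-y$ and
\[
 A_0:=\kappa(1-y)\lambda_Hm_2^k,\quad
 A_1:=\kappa\lambda_H(m_1^k-m_2^k),\quad
 A_2:=\kappa\bigl(\lambda_Hm_2^k+kCm_1m_2^{k-1}\bigr).
\]

\begin{lemma}\label{lm:split}
We have
\begin{equation}\label{eq:ylow}
 (1-\kappa y)\lambda\le A_0+A_1d_0.
\end{equation}
Moreover, $e(L,U)=0$ provided that, for all $a\in(0,d_0]$,
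\begin{equation}\label{eq:split}
 (\lambda-\kappa\lambda_Hy^k)\Bigl(1-\Bigl(1-\frac a{1-y}\Bigr)^k\Bigr)
 >\min\{A_0,A_2a\}+A_1a+\kappa y\min\Bigl\{\frac{kD_0a}c,\eta\lambda\Bigr\}.
\end{equation}
It suffices to verify \eqref{eq:split} with $\lambda^*$ in place of $\lambda$.
\end{lemma}

\begin{proof}
For $x\in L$, let $a_x:=|\Gamma(x)\cap U|$, and let $\bar a$ be its average over $L$. For $z\in U$, let $l_z:=|\Gamma(z)\cap L|$. Then $|M(z)\cap U|\le m_2+l_z$ and $\int_Ul_z=y\bar a$.

Discount each copy of $F$ inside $U$ with isolated vertex $z$ by the factor $(m_2/(m_2+l_z))^k$. By convexity, the weight removed is at most
\[
 \kappa\lambda_H\int_U\bigl((m_2+l_z)^k-m_2^k\bigr)\,dz\le A_1\bar a.
\]
The weight that remains is at most $A_0$. The copies meeting $L$ have weight at most $\kappa y\lambda$, so \eqref{eq:ylow} follows.

The discounted copies that meet a given set of weight $a$ have weight at most $A_2a$. Indeed, the first term of $A_2$ bounds those whose isolated vertex is in the set, and the second bounds the others by (P2) and (P3).

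Next, consider the copies of $F$ whose $H$-part meets both $L$ and $U$. Share each one equally among its at least $c$ crossing edges, and pass each share to the end in $L$. Per unit weight, a vertex $x\in L$ receives at most $\kappa\min\{kD_0a_x/c,\eta\lambda\}$.

The copies with $H$-part in $L$ have weight at most $R_0:=\kappa(1-y)h(L)+f(L)\le\kappa\lambda_Hy^k$. Put
\[
 Q_x:=\kappa y\,h(U\setminus\Gamma(x))+f(U\setminus\Gamma(x)).
\]
We have shown that $\lambda-R_0$ is at most the average, over $x\in L$, of $Q_x$ plus the right-hand side of \eqref{eq:split} at $a=a_x$.

Rescale $G[U\setminus\Gamma(x)]$ to weight $1-y$ and take its disjoint union with $G[L]$. This graph has at most $N$ vertices, so the choice of $G$ gives
\[
 Q_x\le(\lambda-R_0)\bigl(1-a_x/(1-y)\bigr)^k.
\]
Thus \eqref{eq:split} forces $a_x=0$ for all $x\in L$. The last assertion follows on dividing \eqref{eq:split} by $\lambda$.
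\end{proof}

Let $g(x,S)$ be the weight of the tuples counted by $D(x,x)$ that have an entry in $S$. The second part of the next lemma adapts the symmetrisation argument of~\cite{BS}.

\begin{lemma}\label{lm:twins}
Suppose that $e(L,U)=0$, and let $q:=\max_{x\in U}|M(x)\cap U|\le m_2$. Then every $x\in U$ satisfies
\begin{equation}\label{eq:q}
 \lambda\le ky\,h_x(U)+(\lambda_H+kC)q^k+\lambda_Hy^k.
\end{equation}
Also, there are non-adjacent $x,z\in U$ such that $S:=\Gamma(x)\setminus\Gamma(z)$ is non-empty and
\begin{equation}\label{eq:bad}
 g(x,S)\le2h_x(M(z)\cap U).
\end{equation}
\end{lemma}

\begin{proof}
For $x\in U$, we have $\alpha(x)\le\lambda_H(q^k+y^k)$. Splitting according to the position of the isolated vertex gives $\beta(x)\le ky\,h_x(U)+kCq^k$. This proves \eqref{eq:q}.

If non-adjacent $x,z\in U$ lie in a copy of $F$, then either one of them is isolated or both are in the same part of $H$. In the latter case the copy avoids $\Gamma(x)\setminus\Gamma(z)$, and it remains a copy when $z$ is replaced by $x$. The same holds with $x$ and $z$ exchanged. So \eqref{eq:pair} gives
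\[
 g(x,\Gamma(x)\setminus\Gamma(z))+g(z,\Gamma(z)\setminus\Gamma(x))\le2h_x(M(z)\cap U)+2h_z(M(x)\cap U).
\]
Both sides of \eqref{eq:bad} vanish when $S$ is empty. Hence, if the required pair does not exist, then non-adjacent vertices of $U$ have equal neighbourhoods. In that case $f(U)=0$, and Lemma~\ref{lm:small} gives
\[
 \lambda\le\kappa\lambda_H\bigl(y(1-y)^k+y^k(1-y)\bigr)+\tfrac12(\lambda_F-\lambda^*)\le\tfrac12(\lambda_F+\lambda^*),
\]
contrary to \eqref{eq:assume}.
\end{proof}

\section{Exact results}

We begin with Theorem~\ref{th:large}, where the method needs no numerical work. Theorem~\ref{th:small} follows from Theorems \ref{th:dense}, \ref{th:five} and \ref{th:star}, together with the cases cited in the introduction.

\subsection{Graphs of large minimum degree}

\begin{proof}[Proof of Theorem~\ref{th:large}]
Let $\delta$ be the minimum degree of $H$. We take $C_0$ large, which makes $k$ large. Call a quantity \emph{negligible} if it is at most $k^{-10}\lambda$. Recall that $\lambda>\lambda_H/\mathrm e$.

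For any non-negative weighting $\nu$ of $V$, of total weight $\|\nu\|$, the rooted counts with respect to $\nu$ satisfy
\begin{equation}\label{eq:rooted}
 h_x(\nu)\le\mathrm e\lambda_H\|\nu\|^{k-1},\qquad h_{xw}(\nu)\le15\lambda_H\|\nu\|^{k-2}.
\end{equation}
To see this, put weight $1/k$ on each root and spread the remaining weight in proportion to $\nu$. The copies of $H$ then have weight at least $h_x(\nu)/(\mathrm e\|\nu\|^{k-1})$ and $h_{xw}(\nu)/(2\mathrm e^2\|\nu\|^{k-2})$ respectively.

Let $d_0:=\delta/(2k)$, $m_1:=1-d_0$, $L:=\{x:d(x)\le d_0\}$ and $U:=V\setminus L$. For $x\in L$, apply \eqref{eq:rooted} with the weights on $\Gamma(x)$ doubled. As $x$ has at least $\delta$ neighbours in any copy of $H$, we obtain, for $w\in\Gamma(x)$,
\[
 \beta(x),\ D(x,w)\le30k\lambda_H(1+d_0)^k2^{-\delta}\le30k\lambda_H(\sqrt{\mathrm e}/2)^\delta.
\]
Also, $m_1^{k-2}\le\mathrm e^{-\delta/3}$. So (P1)--(P3) hold with $C=\mathrm e\lambda_H$, and $\eta\lambda$, $D_0$, $A_0$, $A_1$, $A_2$ are all negligible. The left-hand side of \eqref{eq:split} is at least $\lambda a/2$. Hence $e(L,U)=0$.

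Consider a copy of $F$ in which $x$ has a neighbour $w$. Some entry other than these two can be replaced by $x$ so that we still have a copy. Indeed, if the part of $x$ has another entry, use that one. Otherwise $H$ has a part of size $2$, and we use an entry of it other than $w$. Therefore
\[
 \beta(x)\le kD(x,x),\qquad D(x,w)\le kD(x,x,w).
\]
For $x\in U$, the value $\alpha(x)$ is negligible, so $D(x,x)\ge\lambda/(2k)$. By \eqref{eq:pair}, every edge $xw$ in $U$ has $D(x,x,w)\ge\lambda/(2k^2)$. For $x,z,S$ as in Lemma~\ref{lm:twins}, this gives $g(x,S)\ge|S|\lambda/(2k^2)$. On the other hand,
\[
 h_x(M(z))\le k\int_Sh_{xw}(M(z))\,dw\le15k\lambda_H\mathrm e^{-\delta/3}|S|.
\]
This contradicts \eqref{eq:bad}.
\end{proof}

\subsection{The cases of $F_{52}$ and $F_{76}$}

\begin{theorem}\label{th:dense}
Let $F_{52}:=T_{2,1,1,1}\sqcup K_1$ and $F_{76}:=T_{2,2,1}\sqcup K_1$. Then $\lambda_{F_{52}}=\frac{525}{1024}\sigma_5$ and $\lambda_{F_{76}}=\frac{10}{27}\sigma_5$.
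\end{theorem}

\begin{proof}
Let $J_3$ and $J_4$ be obtained from $H$ by deleting a part of size $2$ and of size $1$ respectively. Let $j_3(S)$ and $j_4(S)$ be the weights of their copies in $S$. Given $x$ and a tuple $\tau$ from $\Gamma(x)$, let $Z(\tau)$ be the weight of the vertices in $M(x)$ with no neighbour in $\tau$. Splitting according to the size of the part of $x$, we get
\begin{align}
 \beta(x)&\le20\int_\tau Z(\tau)\bigl(m-Z(\tau)\bigr)+5\int_{M(x)}j_4(\Gamma(x)\setminus\Gamma(z))\,dz,\label{eq:beta5}\\
 h_x(S)&\le4b\,j_3(S\cap\Gamma(x))+j_4(S\cap\Gamma(x)).\notag
\end{align}
Here $\tau$ ranges over the copies of $J_3$ in $\Gamma(x)$, and we write $a:=|S\cap\Gamma(x)|$ and $b:=|S|-a$.

Suppose that $H=T_{2,2,1}$, so $J_3=T_{2,1}$ and $J_4=T_{2,2}$. For an ordered edge $uv$ in $S$, let $p_{uv}:=|S\cap\Gamma(u)\setminus\Gamma(v)|$. Then
\[
 j_4(S)\le3\int p_{uv}p_{vu}\le\tfrac34|S|\int(p_{uv}+p_{vu})=\tfrac12|S|j_3(S).
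\]
So the last term of \eqref{eq:beta5} is at most $\frac52d\int_\tau Z(\tau)$. The values of $\lambda_{J_3}$ and $\lambda_{J_4}$ now give
\begin{equation}\label{eq:76}
 \beta(x)\le\tfrac{15}4d^3(m+d/8)^2,\qquad h_x(S)\le3a^3b+\tfrac38a^4.
\end{equation}

Suppose that $H=T_{2,1,1,1}$, so $J_3=K_3$ and $J_4=T_{2,1,1}$. Half of the triples in $J_4$ are not triangles, so $j_4(S)\le2|S|(|S|^3-j_3(S))$. Together with $j_4(S)\le0.576|S|^4$, this gives
\begin{equation}\label{eq:52}
\begin{split}
 \beta(x)&\le5d^3m^2+1.44\,d^3m\max\{0,3d-1\},\\
 h_x(S)&\le\max\{4a^3b,\ 2.848a^3b+0.576a^4\}.
\end{split}
\end{equation}
In both cases, (P3) holds with $C=1.28\lambda_H$.

\smallskip\emph{Splitting.}
In both cases, $\lambda_Hm^5$ plus the bound on $\beta(x)$ is below $\lambda^*$ for $d\in[0.19,0.46]$. (At the endpoints, the sums are $0.1470\ldots$ and $0.1473\ldots$ for $F_{76}$, and $0.2012\ldots$ and $0.1942\ldots$ for $F_{52}$.) Thus $V$ splits into $L:=\{x:d(x)<0.19\}$ and $U:=\{x:d(x)>0.46\}$, and the same bounds give $\beta\le0.12\lambda$ on $L$.

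For $x\in L$ and $w\in\Gamma(x)$, we first choose two further neighbours of $x$ and obtain
\[
 D(x,w)\le d^2\max_Z\bigl(12Z(m-Z)+4dZ\bigr)=3d^2(1-2d/3)^2\le0.083.
\]
So we may take $(d_0,m_1,\eta,D_0,c)=(0.19,0.54,0.12,0.083,3)$. By \eqref{eq:yup}, $y<0.19$. Inequality \eqref{eq:ylow} fails at $y=0$ and $y=0.12$, and its right-hand side is convex in $y$. Hence $y>0.12$.

In this range, $A_1\le0.276\lambda_H$, $A_2\le0.725\lambda_H$ and $\kappa ykD_0/c\le0.426\lambda_H$. By concavity, the left-hand side of \eqref{eq:split} is at least
\[
 0.401\lambda_H\bigl(1-(1-a/0.88)^5\bigr)\ge1.48\lambda_Ha\qquad(0<a\le0.19).
\]
Therefore $e(L,U)=0$, and $q\le0.42$.

\smallskip\emph{Bounding $q$.}
Apply \eqref{eq:q} to a vertex attaining $q$. It has $d+y=1-q$, so $yd^3\le\frac{27}{256}(1-q)^4$ and $yd^4\le\frac{256}{3125}(1-q)^5$. For $F_{76}$ and $F_{52}$ respectively, we get
\begin{align*}
 \lambda&\le1.583q(1-q)^4+0.154(1-q)^5+2.75q^5+0.0002,\\
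 \lambda&\le\max\{2.11q(1-q)^4,\ 1.502q(1-q)^4+0.236(1-q)^5\}+3.8q^5+0.0002.
\end{align*}
The first inequality fails on $[0.3,0.42]$ and the second on $[0.2,0.42]$. So $q<0.3$ for $F_{76}$ and $q<0.2$ for $F_{52}$.

\smallskip\emph{The contradiction.}
Take $x,z,S$ from Lemma~\ref{lm:twins}, and let $a:=|S|\le q$. For $F_{52}$, choose a triangle in $\Gamma(x)$ greedily, starting in $S$, and choose the isolated vertex in $L$. This gives
\[
 g(x,S)\ge4ya(1-y-2q)(1-y-3q)\ge0.06a.
\]
However, $2h_x(M(z)\cap U)\le8a^3(0.2-a)+2a^4\le0.03a$, contradicting \eqref{eq:bad}.

For $F_{76}$, every $v\in U$ has $\beta(v)\ge\lambda-\lambda_H(q^5+y^5)\ge0.148$. In \eqref{eq:beta5} for $v$, the factor $m-Z(\tau)$ can now be replaced by $q$. Since $D(v,v)=4\int_\tau Z(\tau)$ and $d(v)\le0.88$, we get $\beta(v)\le2.05D(v,v)$. So $D(x,w)\ge0.072$ for all $w\in S$, by \eqref{eq:pair}.

Let $\gamma(w)$ be the integral of $Z(w,u,u')$ over the pairs $(u,u')$ for which $(w,u,u')$ is a copy of $J_3$ in $\Gamma(x)$. Every triple in $J_4$ induces $J_3$, so
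\[
 D(x,w)\le(12q+4d(x))\gamma(w)\le7.12\gamma(w).
\]
Hence $g(x,S)\ge4\int_S\gamma\ge0.04a$. By \eqref{eq:76}, $2h_x(M(z)\cap U)\le6a^3(0.3-a)+\frac34a^4\le0.032a$. This again contradicts \eqref{eq:bad}.
\end{proof}

\subsection{A $5$-vertex case}

\begin{theorem}\label{th:five}
Let $F:=T_{2,1,1}\sqcup K_1$. Then $\lambda_F=6/25$.
\end{theorem}

\begin{proof}
Here $\lambda_H=0.576$ and $\lambda^*=0.24$. Let $X$ be a set of weight $a$. For an ordered edge $\tau=uv$ in $X$, let $2\xi(\tau)$ be the weight of the vertices of $X$ adjacent to exactly one of $u,v$. The copies of $T_{2,1}$ in $X$ have weight $3\int_\tau\xi$. The degrees $d_u,d_v$ inside $X$ sum to at most $2(a-\xi)$, so
\begin{equation}\label{eq:edges}
 \int_\tau\frac1{a-\xi(\tau)}\le\frac12\int_\tau\Bigl(\frac1{d_u}+\frac1{d_v}\Bigr)\le a.
\end{equation}
Taking $X=S\cap\Gamma(x)$, we obtain
\begin{equation}\label{eq:h4}
 h_x(S)\le3\int_\tau(|S|-a+\xi)\le3a\max_\xi\,(a-\xi)(|S|-a+\xi)\le\tfrac34a|S|^2.
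\end{equation}
So (P3) holds with $C=3/4$.

\begin{claim}
Every vertex has $d>0.51$, or has $d<0.24$ and $\beta\le\lambda/5$.
\end{claim}

\begin{proof}[Proof of Claim]
For an edge $\tau$ in $X=\Gamma(x)$, let $Z$ be the set of vertices in $M(x)$ with no neighbour in $\tau$. Put $P:=M(x)\setminus Z$, $z:=|Z|$, $p:=|P|$ and $E:=e(P,Z)$. Then $\beta\le12\int_\tau(pz-E+\xi z)$. By \eqref{eq:edges}, some $\tau$ satisfies
\begin{equation}\label{eq:b4}
 \beta\le12j(pz-E+\xi z),\qquad\text{where }j:=d(d-\xi).
\end{equation}
(If $\Gamma(x)$ spans no edge, take $Z=\emptyset$ and $\xi=0$.)

We count the copies of $H$ in $M(x)$ by how they split between $P$ and $Z$. For a $1+3$ split we use \eqref{eq:h4}, and a $2+2$ split has at least three crossing edges. Thus
\begin{equation}\label{eq:a4}
 \alpha\le\lambda_H(p^4+z^4)+3E(p^2+z^2)+8Epz\le\lambda_H(p^4+z^4)+\tfrac72m^2E.
\end{equation}
Let $\Delta:=\lambda_Hm^4-\alpha\ge0$. Since $p^4+z^4\le m^4-\frac72m^2pz$, we get $E\ge\lambda_Hpz-2\Delta/(7m^2)$. Substituting in \eqref{eq:b4} and maximising $12j(0.424pz+\xi z)$ over $z$ and $\xi$ gives
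\begin{equation}\label{eq:b0}
 \beta\le\beta_0+\frac{24j}{7m^2}\Delta,\qquad\text{where }\beta_0:=1.05\,d(d+0.424m)^3.
\end{equation}

Suppose that $0.24\le d\le0.51$. If $24j\le7m^2$, then $\lambda\le\lambda_Hm^4+\beta_0$. This is convex in $d$ and below $0.238$ at both endpoints. If $24j>7m^2$, then $d>0.35$, and adding \eqref{eq:b4} and \eqref{eq:a4} gives
\[
 \lambda\le\lambda_H\bigl((1-d-z)^4+z^4\bigr)+3dz(1-z)^2.
\]
This too is convex in $d$. For $d\in\{0.35,0.51\}$, it is below $0.238$ on $0\le z\le0.65$. So both cases are impossible.

Now let $d<0.24$ and $\theta:=24d^2/(7m^2)<1$. If $\alpha<0.8\lambda$, then \eqref{eq:b0} gives $0.24(0.2+0.8\theta)<\beta_0+\theta\lambda_Hm^4$. This is false on $[0,0.24]$.
\end{proof}

Let $L$ and $U$ be the classes of low and high degree. For $x\in L$ and $w\in\Gamma(x)$, we first choose one further neighbour of $x$ and obtain
\[
 D(x,w)\le d\max_z\bigl(6z(m-z)+3dz\bigr)=\tfrac32d(1-d/2)^2\le0.279.
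\]
So we may take $(d_0,m_1,\eta,D_0,c)=(0.24,0.49,0.2,0.279,2)$. As before, \eqref{eq:yup} and \eqref{eq:ylow} give $0.14<y\le0.25$.

Let $\ell(a)$ be the left-hand side of \eqref{eq:split} with $\lambda=0.24$. For $y\in[0.14,0.25]$, we have
\[
 \ell(0.1)>0.1(A_1+A_2+2.79y),\qquad
 \ell(a)>A_0+A_1a+0.24y\quad\text{for }a\in\{0.1,0.24\}.
\]
Since $\ell$ is concave and $\ell(0)=0$, these imply \eqref{eq:split}. Hence $e(L,U)=0$ and $q\le0.35$.

For a vertex attaining $q$, inequalities \eqref{eq:q} and \eqref{eq:h4} give
\[
 \lambda\le3y(1-y)^2(1-y-q)+3.576q^4+0.576y^4.
\]
The right-hand side is convex in $q$ and below $0.23$ for $q\in\{0.25,0.35\}$. So $q<0.25$. For $x,z,S$ from Lemma~\ref{lm:twins}, choose an edge of $\Gamma(x)$ starting in $S$ and an isolated vertex in $L$. This gives
\[
 g(x,S)\ge3y(1-y-2q)|S|\ge0.15|S|.
\]
But $2h_x(M(z)\cap U)\le\frac32q^2|S|<0.1|S|$ by \eqref{eq:h4}, contradicting \eqref{eq:bad}.
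\end{proof}

\subsection{Special case of $F_9$}

For the star, a leaf and the isolated vertex can have similar degrees. So we separate the centres from all other vertices instead.

\begin{theorem}\label{th:star}
Let $F_9:=T_{4,1}\sqcup K_1$. Then $\lambda_{F_9}=\frac5{12}\sigma_5$.
\end{theorem}

\begin{proof}
Here $\lambda^*=0.167721\ldots$\,. Call a copy of $F$ \emph{labelled} if it lists the centre, then the four leaves, then the isolated vertex. The labelled copies have weight $\lambda/30$, and $\lambda^*/30>0.00559$.

For an edge $uv$, let $\omega(u,v)$ be the weight of the completions to a labelled copy with centre $u$ and first leaf $v$. Then $D(u,v)=4(\omega(u,v)+\omega(v,u))$. Also, $\beta=\beta_{\rm c}+\beta_{\rm l}$, where
\[
 \beta_{\rm c}(x):=5\int_{\Gamma(x)}\omega(x,v)\,dv,\qquad
 \beta_{\rm l}(x):=20\int_{\Gamma(x)}\omega(v,x)\,dv,\qquad \int\beta_{\rm c}=\frac\lambda6.
\]
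Given $x$ and $v\in\Gamma(x)$, put $l_v:=|\Gamma(v)\cap M(x)|>0$. Then
\begin{equation}\label{eq:omega}
 \omega(v,x)\le l_v^3(m-l_v)\le\tfrac{27}{256}m^4,\qquad \omega(x,v)\le d^3(m-l_v).
\end{equation}

\begin{claim}\label{cl:gap}
Every vertex has $d<1/3$, or has $d>0.495$ and $\beta_{\rm c}\ge0.81\lambda$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that $1/3\le d\le0.46$. Some $v\in\Gamma(x)$ satisfies $\lambda\le\alpha(x)+20d\,\omega(v,x)+5d^4(m-l_v)$. Let $X:=M(x)\cap\Gamma(v)$ and $Z:=M(x)\setminus X$. For a non-negative weighting $\nu$ of $M(x)$ of total weight $m$, let $h$ be the weight of the copies of $H$, and let $I$ be that of the independent tuples in $X^3\times Z$. Choose $\nu$ to maximise
\[
 \Psi:=h+20dI+5d^4\nu(Z).
\]
The original weights show that $\Psi\ge\lambda$.

If every $u\in X$ of positive weight has $\nu$-degree at least $m/2$, then $I\le m\cdot\frac4{27}(m/2)^3$. In this case $\Psi\le\frac5{12}m^5+\frac{10}{27}dm^4+5d^4m<0.16$. So some such $u$ has $\nu$-degree $t<m/2$. The partial derivative of $\Psi$ with respect to $\nu(u)$ is at most
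\[
 5t^4+20(m-t)^3(t+4d/9)\le\tfrac{135}{64}(1-5d/9)^4+0.004.
\]
Here we used that the left-hand side decreases on $[m/4,m/2]$, and that $5t^4<0.004$ for $t\le m/4$.

All vertices of positive weight have the same partial derivative. By Euler's identity, $m$ times this derivative equals $5\Psi-20d(I+d^3\nu(Z))$. With $l:=\nu(X)$, we have
\[
 I+d^3\nu(Z)\le(l^3+d^3)(m-l)\le\max\{d^3m,\ \tfrac{27}{256}m^4+\tfrac13d^3m\}.
\]
The last inequality is clear for $l\ge2m/3$, and for smaller $l$ it follows from $l^3(m-l)\le\frac4{27}m^3l$. Therefore
\[
 5\lambda\le m\bigl(\tfrac{135}{64}(1-5d/9)^4+0.004\bigr)+20d\max\{d^3m,\ \tfrac{27}{256}m^4+\tfrac13d^3m\}.
\]
On $[1/3,0.46]$ the right-hand side is below $0.836<5\lambda^*$, a contradiction.

Now let $d>0.46$, so that $\theta:=\frac{16}{27}(m/d)^3<1$. By \eqref{eq:omega},
\[
 \beta_{\rm l}\le\tfrac{80}{27}m^3\int_{\Gamma(x)}l_v\,dv\le\theta(5d^4m-\beta_{\rm c}).
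\]
Hence $\lambda\le\frac5{12}m^5+\frac{80}{27}dm^4+(1-\theta)\beta_{\rm c}\le\frac5{12}m^5+5d^4m$, which forces $d>0.495$. On $[0.495,1]$ we have $(0.19+0.81\theta)\lambda^*>\frac5{12}m^5+\frac{80}{27}dm^4$. So $\beta_{\rm c}\ge0.81\lambda$.
\end{proof}

Let $A:=\{x:d(x)>0.495\}$, $B:=V\setminus A$ and $s:=|A|$. Since $\int\beta_{\rm c}=\lambda/6$, we have $s<0.206$.

\begin{claim}\label{cl:quarter}
Every $x\in B$ satisfies $|\Gamma(x)\cap B|<1/4$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose not, so that $1/4\le d<1/3$. Deleting a leaf other than $x$ and doubling $x$ shows that $D(x,x)\ge12\int_{\Gamma(x)}\omega(v,x)/l_v\,dv$. By \eqref{eq:var} and the AM--GM inequality,
\[
 5\int_{\Gamma(x)}(\lambda-D(x,v))\,dv\le\lambda-D(x,x)+\tfrac54\lambda dm.
\]
Add the identity $\frac32(\lambda-\alpha)=\frac32(\beta_{\rm c}+\beta_{\rm l})$ and use \eqref{eq:omega}. This gives
\begin{equation}\label{eq:phi}
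 \lambda\bigl(\tfrac12+5d-\tfrac54dm\bigr)-\tfrac58m^5\le\int_{\Gamma(x)}\varphi(l_v)\,dv,
\end{equation}
where $\varphi(l):=\bigl(\max\{0,50l^3-12l^2\}+27.5d^3\bigr)(m-l)$.

If we replace $d^3$ by $1/27$, then the maximum of $\varphi$ over $l$ becomes a convex function of $m$. It is at most $0.72$ at $m=2/3$ and at most $1.22$ at $m=3/4$. So $\varphi(l)\le2.72-6d$ for all $l$.

For $v\in B$ we have $l_v<1/3$. When $l\le1/3$, we have $\max\{0,50l^3-12l^2\}(m-l)\le\frac{14}9(m-\frac13)l$. This bounds $\varphi$ by a linear function of $l$, so
\[
 \varphi(l)\le\varphi_B:=\max\bigl\{27.5d^3m,\ (\tfrac{14}{27}+27.5d^3)(m-\tfrac13)\bigr\}.
\]
Thus the right-hand side of \eqref{eq:phi} is at most $\varphi_B/4+(d-\frac14)(2.72-6d)$. On $[1/4,1/3]$, the left-hand side exceeds this by more than $0.004$, a contradiction.
\end{proof}

Define $\omega_B$ in the same way as $\omega$, using only copies inside $B$. For an edge $uv$ in $B$, let $a,b\le1/4$ be the weights of the vertices of $B$ adjacent only to $u$ and only to $v$. Then
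\begin{equation}\label{eq:wB}
 \omega_B(u,v)+\omega_B(v,u)\le(a^3+b^3)(1-s-a-b)\le\tfrac1{32}(\tfrac12-s).
\end{equation}
As $a^3+b^3\le1/32$, it is enough to check the last step with $1/4$ in place of $s$. Fixing $a+b$ then reduces it to the easy cases $b=0$ and $a=1/4$.

The labelled copies meeting $A$ have weight at most $6s\lambda/30$. So Claim~\ref{cl:quarter} and \eqref{eq:wB} give $(1-6s)\lambda/30\le(1-s)(\frac12-s)/256$. This fails for $0\le s\le1/8$. Hence
\[
 1/8<s<0.206.
\]

For $x\in A$, put
\[
 P:=B\cap\Gamma(x),\qquad R:=B\setminus P,\qquad A':=A\setminus\Gamma(x).
\]
Let $p,r,t$ be the weights of these three sets. Thus $p+r+s=1$ and $m(x)=r+t$. Let $i(x)$ be the weight of the independent tuples in $P^4\times R$.

\begin{claim}\label{cl:p}
Every $x\in A$ has $p>1/2$ and $r>s/6$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $r_1$ be the largest value of $r$ over $A$. The labelled copies with centre $x$ have weight $\beta_{\rm c}(x)/5>0.02717$. By \eqref{eq:omega}, those with a leaf in $A$ have weight at most $\frac{27}{64}\,0.505^4(s-t)\le0.02744(s-t)$. Those with leaves in $B$ and isolated vertex in $A$ have weight at most $t\min\{p,r_1\}^4$. So
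\begin{equation}\label{eq:p}
 0.02717<p^4r+s\max\{0.02744,\ \min\{p,r_1\}^4\}.
\end{equation}
Take $x$ with $r=r_1$, and suppose that $p\le1/2$. If $r\le0.4$, then the right-hand side is at most $(\frac12-s)/16+0.02744s<0.0269$. If $r>0.4$, then it is at most $0.4\cdot0.475^4+0.0057<0.0269$, since $s(1-s)^4/16<0.0057$. Hence $p>1/2$ for this vertex, and so for every vertex of $A$.

In particular $r_1<3/8$, and \eqref{eq:p} gives $p^4r>0.0215$ for every $x\in A$. As $p<7/8$, we get $r>0.036>s/6$.
\end{proof}

We now count all labelled copies. Those meeting $A$ fall into the seven types below. The weight of each type is at most the integral over $x\in A$ of the stated bound, where $E:=e(A',R)$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cllll}
\hline
Centre & Leaves & Isolated vertex & Role of $x$ & Bound\\
\hline
$A$ & all in $B$ & in $B$ & centre & $i(x)$\\
$A$ & some in $A$ & anywhere & leaf & $\frac{27}{64}(s-t)(r+t)^4$\\
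$A$ & all in $B$ & in $A$ & isolated & $r^3E$\\
$B$ & all in $A$ & in $B$ & first leaf & $pt^2(tr-E)$\\
$B$ & all in $A$ & in $A$ & isolated & $t^3E$\\
$B$ & in both & anywhere & leaf & $\frac{16}{27}(r+s)^3e(P,R)$\\
$B$ & all in $B$ & in $A$ & isolated & $h(R)/5$\\
\hline
\end{tabular}
\end{center}
For the sixth row, order the leaves cyclically and let $x$ be a leaf in $A$ that is followed by a leaf in $B$. There are four positions for $x$. The centre and the following leaf form an edge from $P$ to $R$. The remaining three entries have weight at most $\frac4{27}m(x)^3$.

Since $0\le E\le tr$, the second to fifth bounds sum to at most
\[
 \Theta:=\tfrac{27}{64}(s-t)(r+t)^4+tr\max\{pt^2,\ r^3+t^3\}.
\]
For every $x\in A$, the labelled copies inside $B$ have weight at most $p\,h(R)/5+f(R)/30+Y$, where $Y$ counts those whose star meets $P$. By Lemma~\ref{lm:small}, $(s+p)h(R)/5+f(R)/30\le\frac1{12}r^5(1-r)+(\lambda_F-\lambda^*)/60$. Thus $\lambda/30-(\lambda_F-\lambda^*)/60$ is at most the average over $x\in A$ of
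\[
 \Phi(x):=s\,i(x)+Y+\tfrac{16}{27}s(r+s)^3e(P,R)+s\Theta+\tfrac1{12}r^5(1-r).
\]
To contradict \eqref{eq:assume}, it suffices to show that $\Phi(x)\le\lambda^*/30$ for every $x\in A$.

Write $i(x)=(1-\rho)p^4r$ with $0\le\rho\le1$, and let $\psi(a):=1-(1-a)^4$. For $w\in B$, let $a_w:=|\Gamma(w)\cap P|/p$. By Claims~\ref{cl:quarter} and~\ref{cl:p}, $a_w\le1/2$. Considering only the edges at the first entry, or at the last entry, of a tuple in $P^4\times R$, we get
\begin{equation}\label{eq:rho}
 \rho\ge\frac1p\int_P\bigl(1-(1-a_w)^3\bigr)\ge\frac{7e(P,P)}{4p^2},\qquad
 \rho\ge\frac1r\int_R\psi(a_w)\ge\frac{15e(P,R)}{8pr}.
\end{equation}

We bound $Y$ in three parts, using that $b^3(\frac78-b)\le\frac5{512}$ for $0\le b\le\frac14$. The copies with centre and first leaf in $P$ have weight at most $\frac3{512}e(P,P)$, by \eqref{eq:wB}. Those with centre in $P$ and first leaf in $R$ have weight at most $\frac5{512}e(P,R)$. Finally, a centre $w\in R$ of degree $b>0$ inside $B$ contributes at most
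\[
 b^4\,\psi(pa_w/b)\,(\tfrac78-b)\le\tfrac5{512}\,p\,\psi(a_w),
\]
because $\psi$ is concave and $b\le p$. Combining these bounds with \eqref{eq:rho} gives
\[
 \Phi(x)\le(1-\rho)sp^4r+\rho K+s\Theta+\tfrac1{12}r^5(1-r),
\]
where
\[
 K:=\tfrac3{896}p^2+\tfrac{23}{1536}pr+\tfrac{128}{405}s(r+s)^3pr.
\]
This bound is linear in $\rho$, so the next two claims finish the proof.

\begin{claim}
We have $K+s\Theta+\frac1{12}r^5(1-r)<0.0055$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $r_0:=\frac12-s\ge r$. The first two terms of $K$ sum to at most $0.00483(1-s)^2$. The third is at most $\frac8{405}sr_0$, since $p(1-p)^3\le1/16$.

The first term of $\Theta$ is at most $\frac{108}{3125}(r+s)^5\le0.00108$. The second is at most $sr_0(r_0^3+s^3)$, since $pr\le r_0/2$ and $s^2/2\le r_0^3+s^3$. So the total is at most
\[
 0.00483(1-s)^2+\tfrac8{405}sr_0+0.00108s+s^2r_0(r_0^3+s^3)+\tfrac1{12}r_0^5(1-r_0).
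\]
This polynomial in $s$ is below $0.0055$ on $[1/8,0.206]$.
\end{proof}

\begin{claim}
We have $\Phi_0:=sp^4r+s\Theta+\frac1{12}r^5(1-r)\le\lambda^*/30$.
\end{claim}

\begin{proof}[Proof of Claim]
The definitions of $\sigma_4$ and $\sigma_5$ give
\begin{equation}\label{eq:sharp}
 sp^4r+s^4pr+\tfrac1{12}r^5(1-r)\le\tfrac1{12}\bigl(r(1-r)^5+r^5(1-r)\bigr)\le\lambda^*/30.
\end{equation}
Also, since $t\le p$, we have
\begin{equation}\label{eq:crude}
 s\Theta\le s^4pr+\tfrac{108}{3125}s(r+s)^5+s^2r^4.
\end{equation}

First, suppose that $r\ge0.21$. By \eqref{eq:sharp} and \eqref{eq:crude},
\[
 \Phi_0\le\tfrac1{12}\bigl(r(1-r)^5+r^5(1-r)\bigr)+0.00712(r+0.206)^5+0.0425r^4.
\]
This is below $0.005585$ on $[0.21,3/8]$.

Next, suppose that $r\ge4s/3$, and put $u:=r+s\in[1/8,1/2]$. Then $s\le3u/7$, $sr\le\frac{12}{49}u^2$, $s^4r\le0.0193u^5$ and $s^2r^4\le\frac{16}{729}u^6$. So \eqref{eq:crude} gives
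\[
 \Phi_0\le\tfrac{12}{49}u^2(1-u)^4+0.0193(1-u)u^5+0.037u^6+\tfrac1{12}(u-\tfrac18)^5<0.00555.
\]

In the remaining case we show that $\Theta\le s^3pr$, so that \eqref{eq:sharp} applies. Put $z:=r/s\in[1/6,4/3]$ and $\theta:=t/s\in[0,1]$. Since $p\ge0.584$ and $r,s\le0.21$, we have $p/s\ge2.78\max\{1,z\}$. The two alternatives in $\Theta$ require that
\[
 \frac{27(z+\theta)^4}{64z(1+\theta+\theta^2)}\qquad\text{and}\qquad
 \frac{27(1-\theta)(z+\theta)^4}{64z}+\theta(z^3+\theta^3)
\]
are both at most $p/s$. After division by $\max\{1,z\}$, each expression is convex in $z$ on $[1/6,1]$ and on $[1,4/3]$, being a non-negative combination of integer powers of $z$. So it suffices to take $z=1/6$, $1$ and $4/3$. For these values and all $\theta\in[0,1]$, both expressions are at most $1.57$, $2.25$ and $3.63$ respectively. Each of these numbers is below $2.78\max\{1,z\}$.
\end{proof}

This completes the proof of Theorem~\ref{th:star}.
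\end{proof}

\section{Concluding remarks}

Our results support the following precise form of the suggestion in~\cite{EL}, which we have not been able to prove in full.

\begin{conjecture}
Equation \eqref{eq:main} holds for every connected complete partite graph $H$ with at least two vertices.
\end{conjecture}

For large $k$, Theorem~\ref{th:large} leaves two families other than cliques. In the first, one part contains all but $O(\ln k)$ vertices. In the second, there is a part of size $1$ and none of size $2$. Some hypothesis on $H$ is necessary, since the bounds in~\cite{EL} show that \eqref{eq:main} fails for the $4$-vertex path.

We have determined only the constants. The solved cases in~\cite{six} come with stability results, and it would be interesting to prove perfect stability for the four graphs in Table~\ref{tab}. The other ten conjectures of~\cite{six} are not addressed here.

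\end{document}
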